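\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\DD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\hull}{\widehat{\mathcal S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\on}{^{\otimes n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Quantum Hypothesis Testing against a Class of Sources: the Stein Exponent without Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An analyst receives $n$ copies of a quantum state and must decide whether it belongs to a class $\cS$ or equals a state $\rho$. The best exponent of the worst-case error over $\cS$, the composite Stein exponent, can be smaller than the relative entropy distance from $\rho$ to $\cS$, and has been known only as a limit over tensor powers. We show that it is the relative entropy distance from $\rho$ to a larger set of single-copy matrices, the hull of $\cS$, which is obtained by spectral factorization of matrix weights on the unit circle. No commutativity or convexity is assumed. For uniformly positive classes we also prove the strong converse, give a test that does not depend on $\rho$ and attains the exponent, and show that the limit is approached at rate $\sqrt{\ln n/n}$. Arbitrary classes follow by adding vanishing noise. Finally, we compute the exponent to first order for two nearby states, and find that the known bound by matrix geometric means is not tight, even for qubits.
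\end{abstract}

\begin{IEEEkeywords}
Composite hypothesis testing, quantum Stein's lemma, method of types, dominant test, spectral factorization, plurisubharmonic functions.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{n} analyst who tests a hypothesis seldom knows the source of the data exactly. More often the hypothesis says only that the source lies in a class $\cS$, and the error probability must be small for every member of the class. This happens when a device is calibrated up to a tolerance, when a source is known only through training data, and when an adversary selects the source.

For classical memoryless sources on a finite alphabet, the price of this ignorance is simple: the exponent against the class is the exponent against its least favorable member. For quantum sources this is false, because different members call for different measurements. The goal of this paper is to find the expression that replaces the classical one.

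\subsection{Prior art}

For two known states, the Stein exponent is the relative entropy $\DD(\rho\|\sigma)$ \cite{HP,ON}. Uncertainty about $\rho$, the hypothesis whose error need only be bounded, is handled by an infimum \cite{Hay,Bj}. The difficulty is uncertainty about $\sigma$.

Berta, Brand\~ao and Hirche \cite{BBH} expressed the exponent as a regularized relative entropy, that is, as a limit over tensor powers, and showed that it can be smaller than $\inf_{\sigma\in\cS}\DD(\rho\|\sigma)$. Lami \cite{Lami25} extended and simplified the regularized formula. Mosonyi, Szil\'agyi and Weiner \cite{MSW} found a gap already for classes of two states, by using the matrix geometric mean. Frenkel, Mosonyi, Vrana and Weiner \cite{FMVW} developed this into a general method for single-copy upper bounds, and proved that for two states the weighted geometric means are the best that the method can give. These two papers are the closest to ours. To our knowledge, no general exact expression free of tensor powers was known, even for a class of two qubit states.

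More is known for convex families closed under tensor products. The generalized quantum Stein's lemma \cite{BP,HY,Lami24} gives a regularized formula with a strong converse. Fang, Fawzi and Fawzi \cite{FFF} bound the speed of convergence under a further assumption, and Beigi, Rubboli and Tomamichel \cite{BRT} give a criterion for regularization to be unnecessary. These results do not give a single-copy value when it is necessary, and the family $\{\sigma\on:\sigma\in\cS\}$ is not closed under tensor products. Universal quantum tests and the sample complexity of composite problems are studied in \cite{FVK} and \cite{SPJ}.

A classical counterpart is the work of Barni and Tondi \cite{BT} on classical testing with training data, which builds on \cite{Hoef,Gut}. They turn a false positive constraint on a whole class of sources into a pointwise constraint on types, and observe that the largest solution of the pointwise constraint is a dominant strategy. They do not consider quantum sources.

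\subsection{Contribution}

We use their notions of dominance and indistinguishability region, and our argument for quantum sources resembles theirs in outline. Here the pointwise constraint falls on a polynomial, and the maximum principle propagates it to points where it was never imposed. This enlarges $\cS$ to a set $\hull$ of matrices of the same size, which we call its hull. Our results are the following.
\begin{enumerate}
\item For a uniformly positive class, the Stein exponent is $\inf_{\tau\in\hull}\DD(\rho\|\tau)$ at every error level (Theorem \ref{th.stein}, Section \ref{sec.exp}). Arbitrary classes and arbitrarily varying sources are treated in Section \ref{sec.var}.
\item One test, determined by the false positive constraint alone, attains the exponent for every $\rho$ (Theorem \ref{th.dom}, Section \ref{sec.dom}).
\item The regularized expression converges at rate $\sqrt{\ln n/n}$, whether or not the class is convex (Theorem \ref{th.mean}, Section \ref{sec.dom}).
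\item For two nearby states we obtain the first order term of the exponent in closed form. It shows that the bound of \cite{MSW,FMVW} is not tight (Theorem \ref{th.near}, Section \ref{sec.comp}).
\end{enumerate}

Several tools come from elsewhere. The matrix mean behind the hull is that of multivariate prediction theory \cite{WM,HL} and of complex interpolation of families of norms \cite{CCRSW}. That norms on spaces of polynomials are governed by plurisubharmonic envelopes is a theme of K\"ahler geometry \cite{Ber,Fin}, and we pass from an envelope to a polynomial by Demailly's method \cite{Dem}. Our test adapts Hayashi's \cite{Hay}, using the universal state of \cite{CKR}. Our concentration lemma uses the telescoping technique for quantum Lipschitz observables \cite{DMTL,DR}.

Section \ref{sec.not} fixes the notation, Section \ref{sec.base} recalls the classical argument, and Section \ref{sec.hull} defines the hull. Sections \ref{sec.dom}--\ref{sec.var} contain the results, and Section \ref{sec.conc} concludes. Three technical proofs are in the appendix.

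\section{Notation and definitions}
\label{sec.not}

Logarithms are natural. A state is a positive semidefinite $d\times d$ matrix of unit trace, with $d\ge2$. We write $S(\rho)=-\tr\rho\ln\rho$. For $A>0$, not necessarily normalized, we write $\DD(\rho\|A)=-S(\rho)-\tr\rho\ln A$. We use freely that $\ln A$ and $A^r$, $0\le r\le1$, are operator monotone, and that inversion reverses the order.

Let $\cM$ be the space of $d\times d$ complex matrices, with inner product $\ip xz=\tr x^*z$ and the corresponding norm. Matrices act on $\cM$, and on $\cM\on$, by left multiplication. Norms of operators are operator norms. Given a state $\rho$, we put $\psi=\rho^{1/2}\in\cM$ and $\Psi=\psi\on$. These are unit vectors, and $\ip\Psi{A\Psi}=\tr\rho\on A$.

The symmetric subspace of $\cM\on$ has dimension $N_n\le(n+1)^{d^2}$, the number of types on $d^2$ letters. By Schur's lemma its projector is
\begin{equation}
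\Pi_n=N_n\int|z\on\rangle\langle z\on|\,dz,
\label{eq.proj}
\end{equation}
where $dz$ is the uniform probability on the unit sphere of $\cM$.

We need two consequences of (\ref{eq.proj}). First, a homogeneous polynomial $f$ of degree $n$ on $\cM$ can be written as $f(z)=\ip v{z\on}$ with $v$ symmetric. For $A>0$ the vector $(A^{1/2})\on v$ is symmetric too, so
\begin{equation}
\ip v{A\on v}=N_n\int|f(A^{1/2}z)|^2dz\le N_n\max_{\ip z{A^{-1}z}=1}|f(z)|^2 .
\label{eq.types}
\end{equation}
Second, let $\omega_n=\int(zz^*)\on dz$. Taking a partial trace of $|\Psi\rangle\langle\Psi|\le\Pi_n$ gives
\begin{equation}
\rho\on\le N_n\,\omega_n\quad\text{for every state }\rho .
\label{eq.univ}
\end{equation}
Thus $\omega_n$ is a positive definite state. It commutes with $U\on$ for every unitary $U$. Taking $U=\sigma^{iy}$, $y\in\mathbb R$, shows that it commutes with $\sigma\on$ for every $\sigma>0$.

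\subsection{Hypothesis testing framework}

Let $\cS$ and $\cR$ be nonempty sets of states. Under $H_0$ the analyst receives $\sigma\on$ with $\sigma\in\cS$, and under $H_1$ the analyst receives $\rho\on$ with $\rho\in\cR$.\footnote{As in \cite{BT}, $H_0$ is the hypothesis whose error is required to decay exponentially. In the quantum literature $\cS$ is usually called the alternative.} A test is an operator $0\le T\le I$ on $(\mathbb C^d)\on$, associated with rejecting $H_0$. Its false positive and false negative probabilities are
\[
P_{fp}(T)=\sup_{\sigma\in\cS}\tr\sigma\on T,\qquad P_{fn}(T,\rho)=1-\tr\rho\on T .
\]
The Stein exponent is the decay rate of
\[
\beta_n(\varepsilon)=\inf\Big\{P_{fp}(T):\ \sup_{\rho\in\cR}P_{fn}(T,\rho)\le\varepsilon\Big\}.
\]
The monotonicity of Petz's R\'enyi divergence under measurements \cite{Petz} gives, for a state $\rho$, an operator $A>0$ and a test $T$ on a common space,
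\begin{equation}
(\tr\rho T)^{1+r}\le(\tr AT)^r\,\tr\rho^{1+r}A^{-r},\qquad 0<r\le1 .
\label{eq.petz}
\end{equation}

Until Section \ref{sec.var} we assume that $\cS$ is \emph{uniformly positive}: for some $c>0$, every $\sigma\in\cS$ satisfies $\sigma\ge cI$. We take $n\ge2$. The letter $C$ denotes constants that depend only on $d$ and $c$, and may change from line to line.

\subsection{Complex analysis}

Let $m$ be the uniform probability on the unit circle. Bounded holomorphic functions on the unit disc are identified with their boundary values. A function is plurisubharmonic (psh) if it is upper semicontinuous and subharmonic on complex lines. We use three published theorems.

\begin{fact}[Spectral factorization \cite{WM,HL}]
\label{f.wm}
Let $W$ be a measurable matrix function on the circle, with $aI\le W\le bI$ for some $0<a\le b$. There is a holomorphic matrix function $F$ on the disc, with $F$ and $F^{-1}$ bounded, such that $FF^*=W$ almost everywhere on the circle. It is unique up to a constant unitary factor on the right.
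\end{fact}

\begin{fact}[Poletsky \cite{Pol}; see also \cite{Ros}]
\label{f.pol}
Let $\varphi:\mathbb C^N\to[-\infty,\infty)$ be upper semicontinuous. Put $u(z)=\inf_g\int\varphi\circ g\,dm$, where $g$ ranges over maps into $\mathbb C^N$ that are holomorphic near the closed disc and satisfy $g(0)=z$. Then $u$ is identically $-\infty$, or is the largest psh function below $\varphi$.
\end{fact}

\begin{fact}[Ohsawa--Takegoshi \cite{OT}; see also \cite{Dem}]
\label{f.ot}
For each ball $\Omega\subset\mathbb C^N$ there is a constant $C_\Omega$ with the following property. If $\varphi$ is psh on $\Omega$, $a\in\Omega$ and $\varphi(a)>-\infty$, then some holomorphic $f$ on $\Omega$ satisfies $f(a)=1$ and $\int_\Omega|f|^2e^{-\varphi}\le C_\Omega e^{-\varphi(a)}$, the integral being with respect to Lebesgue measure.
\end{fact}

\section{Hypothesis testing against a classical class}
\label{sec.base}

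Suppose first that all states are diagonal, so that they are probability mass functions, and impose $P_{fp}\le e^{-n\lambda}$. The argument of \cite[Lemma 2]{BT} and its use there can be divided into three steps.
\begin{enumerate}
\item There are polynomially many types. Hence, up to vanishing terms, a test based on types meets the constraint exactly when each type $P$ that it rejects satisfies $\inf_{\sigma\in\cS}\DD(P\|\sigma)\ge\lambda$.
\item This pointwise constraint has a largest solution, which rejects all such types. The resulting generalized likelihood ratio test is dominant.
\item Its performance is read off from the constraint. The sources that escape detection form the \emph{indistinguishability region} $\{\rho:\inf_{\sigma\in\cS}\DD(\rho\|\sigma)\le\lambda\}$, apart from the case of equality.
\end{enumerate}

For quantum states, $\inf_{\sigma\in\cS}\DD(\rho\|\sigma)$ is only an upper bound on the exponent. When $\cS=\{\sigma_1,\sigma_2\}$, the improved bound of \cite{MSW,FMVW} is
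\begin{equation}
E_{gm}=\min_{0\le a\le1}\DD(\rho\|\sigma_1\#_a\sigma_2),\qquad
\sigma_1\#_a\sigma_2=\sigma_1^{1/2}\big(\sigma_1^{-1/2}\sigma_2\sigma_1^{-1/2}\big)^a\sigma_1^{1/2}.
\label{eq.gm}
\end{equation}

Step 1 has an analogue in (\ref{eq.types}), with the points $z\in\cM$ in the role of types. Step 2 needs a new ingredient, since a polynomial, unlike a set of types, cannot be chosen point by point. The largest solution will be a psh envelope, and the following definition is what is needed to evaluate it.

\section{The hull of a class of quantum sources}
\label{sec.hull}

\begin{definition}
For $W$ and $F$ as in Fact \ref{f.wm}, let $G(W)=F(0)F(0)^*$. A \emph{weight} for $\cS$ is a measurable function $W$ from the circle to $\cS\cup\{I\}$, and its \emph{mass} is $s(W)=m\{W\ne I\}$. The \emph{hull} of $\cS$ is
\begin{equation}
\hull=\big\{G(W)^{1/s(W)}:\ W\text{ is a weight for }\cS,\ s(W)>0\big\}.
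\end{equation}
For a state $\rho$ we put
\begin{equation}
\gamma(\rho)=\sup_{\tau\in\hull}\tr\rho\ln\tau,\qquad
E(\rho\|\cS)=\inf_{\tau\in\hull}\DD(\rho\|\tau)=-S(\rho)-\gamma(\rho).
\label{eq.E}
\end{equation}
\end{definition}

\begin{lemma}
\label{l.hull}
Let $W$ be a weight for $\cS$ with mass $s$.
\begin{enumerate}
\item For every bounded holomorphic map $g$ from the disc to $\cM$,
\[
\ln\ip{g(0)}{G(W)^{-1}g(0)}\le\int\ln\ip g{W^{-1}g}\,dm .
\]
\item If $k\ge1$ and $\sigma^{\otimes k}\le Y$ for all $\sigma\in\cS$, then $G(W)^{\otimes k}\le Y^s$. Consequently $k\gamma(\rho)\le\tr\rho^{\otimes k}\ln Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is the submean inequality for $\ln\|F^{-1}g\|^2$, where $F^{-1}g$ is bounded and holomorphic.

For part 2, let $\chi$ be holomorphic on the disc, with $\chi(0)=s$ and with real part the Poisson integral of the indicator of $\{W\neq I\}$. The function $Z=Y^{-\chi/2}F^{\otimes k}$ is bounded and holomorphic, and $\|Z\|=\|Y^{-\operatorname{Re}\chi/2}F^{\otimes k}\|$. Almost everywhere on the circle, $\|Z\|^2$ equals $1$ where $W=I$, and equals $\|Y^{-1/2}W^{\otimes k}Y^{-1/2}\|\le1$ elsewhere. Hence $\|Z(0)\|\le1$, which is the first claim. The second follows by taking logarithms, dividing by $s$, and maximizing over $W$.
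\end{proof}

Constant weights show that $\cS\subseteq\hull$. Together with part 2 for $k=1$ and $Y=I$, this gives
\begin{equation}
\ln c\le\gamma(\rho)\le0 .
\label{eq.range}
\end{equation}

\subsection{Discussion}

The matrix $G(W)$ is the one-step prediction error covariance of a stationary process with spectral density $W$. The hull is a set of $d\times d$ matrices, and depends on neither $\rho$ nor $n$.

If the members of $\cS$ commute, $F$ can be taken diagonal in a common eigenbasis, and $\ln G(W)=\int\ln W\,dm$. Then $\ln\tau$ is an average of the matrices $\ln\sigma$, so $E(\rho\|\cS)=\inf_{\sigma\in\cS}\DD(\rho\|\sigma)$.

If $W=\sigma_2$ on a set of measure $a$ and $W=\sigma_1$ elsewhere, we can take $F=\sigma_1^{1/2}(\sigma_1^{-1/2}\sigma_2\sigma_1^{-1/2})^{\chi/2}$, with $\chi$ built as above from that set. Then $G(W)=\sigma_1\#_a\sigma_2$. So (\ref{eq.gm}) is exactly the contribution of the weights of mass one.

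The new elements come from masses $s<1$. For these we know only that $(\tau^{\otimes k})^s\le Y^s$. This is weaker than $\tau^{\otimes k}\le Y$, the kind of domination used in \cite{MSW,FMVW}, but it suffices for a converse.

\section{The dominant test}
\label{sec.dom}

Let $\cS_n$ be a maximal $(c/n)$-separated subset of $\cS$ in operator norm. A volume bound gives $|\cS_n|\le n^C$. Each $\sigma\in\cS$ satisfies $\sigma\le(1+1/n)\sigma'$ for some $\sigma'\in\cS_n$. Therefore the operator
\[
\Sigma_n=e\sum_{\sigma\in\cS_n}\sigma\on
\]
satisfies, for every $\sigma\in\cS$ and every test $T$,
\begin{equation}
\sigma\on\le\Sigma_n,\qquad \tr\Sigma_nT\le n^CP_{fp}(T).
\label{eq.sigma}
\end{equation}
It commutes with $\omega_n$. We define the generalized log-likelihood ratio and the associated test by
\begin{equation}
h_n=\frac1n(\ln\omega_n-\ln\Sigma_n),\qquad T_n^*=\{h_n\ge\lambda\},
\end{equation}
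where the braces denote a spectral projector.

To locate $h_n$ under $\rho\on$ we need two lemmas. The first is analogous to step 2 of Section \ref{sec.base}. Fix $\rho$, write $\gamma=\gamma(\rho)$, and let
\begin{equation}
q(z)=\min\Big\{\|z\|^2,\ e^{\gamma}\min_{\sigma\in\cS_n}\ip z{\sigma^{-1}z}\Big\},\qquad z\in\cM .
\label{eq.q}
\end{equation}

\begin{lemma}
\label{l.poly}
\begin{enumerate}
\item There is a psh function $u\le\ln q$ on $\cM$ with $u(\psi)\ge0$.
\item There is a homogeneous polynomial $f$ of degree $n$ with $f(\psi)=1$ and $|f|^2\le n^Cq^n$ on $\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be given by Fact \ref{f.pol} for $\varphi=\ln q$. It suffices to show that $\int\ln q(g)\,dm\ge0$ for every disc $g$ with $g(0)=\psi$.

Given $g$, define a weight by recording which term attains the minimum in $q(g(\zeta))$. Put $W(\zeta)=I$ if it is the first term. Otherwise let $W(\zeta)$ be the first minimizing $\sigma$ in a fixed ordering of $\cS_n$. Write $s=s(W)$ and $G=G(W)$. Then
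\[
\int\ln q(g)\,dm=s\gamma+\int\ln\ip g{W^{-1}g}\,dm
\stackrel{(a)}{\ge}s\gamma+\ln\tr\rho\,G^{-1}
\stackrel{(b)}{\ge}s\gamma-\tr\rho\ln G
\stackrel{(c)}{\ge}0 .
\]
Here $(a)$ is part 1 of Lemma \ref{l.hull}, and $(b)$ is Jensen's inequality. Inequality $(c)$ is the definition of $\gamma$ when $s>0$, and holds because $G=I$ when $s=0$. This proves part 1. Part 2 is deduced from it in Appendix \ref{app.poly}.
\end{proof}

\begin{lemma}
\label{l.conc}
For every state $\rho$ and $|r|\le1$,
\[
\ln\tr\rho\on\Sigma_n^{r}\le r\tr\rho\on\ln\Sigma_n+Cnr^2 .
\]
\end{lemma}
The proof is in Appendix \ref{app.conc}. We can now remove the regularization.

\begin{theorem}[Single-copy value of the regularized divergence]
\label{th.mean}
For every state $\rho$ and every $n\ge2$,
\begin{equation}
0\le E(\rho\|\cS)-\frac1n\DD(\rho\on\|\Sigma_n)\le C\sqrt{\frac{\ln n}{n}} .
\end{equation}
\end{theorem}

\begin{proof}
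By (\ref{eq.E}), the claim is that
\begin{equation}
n\gamma\le\tr\rho\on\ln\Sigma_n\le n\gamma+C\sqrt{n\ln n}.
\label{eq.mean}
\end{equation}
The left inequality follows from (\ref{eq.sigma}) and part 2 of Lemma \ref{l.hull}.

For the right one, take $f$ from Lemma \ref{l.poly} and write $f(z)=\ip v{z\on}$ with $v$ symmetric. Apply (\ref{eq.types}) with $A=I$ and with each $A=\sigma\in\cS_n$. By (\ref{eq.q}),
\[
\|v\|^2\le n^C,\qquad\ip v{\Sigma_nv}\le n^Ce^{n\gamma}.
\]
For $0<r\le1$, H\"older's inequality gives $\ip v{\Sigma_n^rv}\le n^Ce^{nr\gamma}$. By the Cauchy--Schwarz inequality and Lemma \ref{l.conc},
\[
1=|\ip v\Psi|^2\le\ip v{\Sigma_n^rv}\ip\Psi{\Sigma_n^{-r}\Psi}
\le n^C\exp\big(nr\gamma-r\tr\rho\on\ln\Sigma_n+Cnr^2\big).
\]
Hence $\tr\rho\on\ln\Sigma_n\le n\gamma+Cr^{-1}\ln n+Cnr$. Choose $r=\sqrt{\ln n/n}$.
\end{proof}

\begin{theorem}[Dominance of $T_n^*$]
\label{th.dom}
Let $\lambda\in\mathbb R$ and let $\rho$ be a state.
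\begin{enumerate}
\item $P_{fp}(T_n^*)\le e^{-n\lambda}$.
\item For $0<r\le1/2$,
\[
P_{fn}(T_n^*,\rho)\le\exp\Big\{-\frac{nr}2\Big[E(\rho\|\cS)-\lambda-Cr-C\sqrt{\tfrac{\ln n}n}\,\Big]\Big\}.
\]
In particular it tends to zero exponentially if $E(\rho\|\cS)>\lambda$.
\item If $E(\rho\|\cS)<\lambda$, there is $\delta>0$ such that, for all large $n$, every test with $P_{fp}(T)\le e^{-n\lambda}$ has $P_{fn}(T,\rho)\ge1-e^{-n\delta}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\omega_n$ and $\Sigma_n$ commute, $\tr\Sigma_nT_n^*\le e^{-n\lambda}\tr\omega_nT_n^*\le e^{-n\lambda}$. Part 1 follows from (\ref{eq.sigma}).

For part 2, we have $I-T_n^*\le e^{nr\lambda/2}\omega_n^{-r/2}\Sigma_n^{r/2}$. The Cauchy--Schwarz inequality gives
\begin{equation}
P_{fn}(T_n^*,\rho)^2\le e^{nr\lambda}\,\big(\tr\rho\on\omega_n^{-r}\big)\big(\tr\rho\on\Sigma_n^r\big).
\label{eq.cs}
\end{equation}
Apply (\ref{eq.univ}) to $(1-\eta)\rho+\eta I/d$, raise it to the power $-r$, take the trace against $\rho\on$, and let $\eta\to0$. This gives
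\[
\tr\rho\on\omega_n^{-r}\le N_n^r(\tr\rho^{1-r})^n\le N_n^r\,e^{nrS(\rho)+Cnr^2}.
\]
The last step holds because the second derivative of $r\mapsto\ln\tr\rho^{1-r}$ on $[0,1/2]$ is at most $d\sup_{0<x\le1}\sqrt x\ln^2x$. By Lemma \ref{l.conc} and (\ref{eq.mean}),
\[
\ln\tr\rho\on\Sigma_n^r\le nr\gamma+Cr\sqrt{n\ln n}+Cnr^2 .
\]
Inserting both bounds in (\ref{eq.cs}) proves part 2.

For part 3, choose $\tau=G(W)^{1/s}\in\hull$ with $\DD(\rho\|\tau)<\lambda$. As $r\to0$, the quantity $\lambda_r=r^{-1}\ln\tr\rho^{1+r}\tau^{-r}$ tends to $\DD(\rho\|\tau)$. Fix $r\in(0,s]$ with $\lambda_r<\lambda$. Lemma \ref{l.hull} gives $(\tau\on)^s\le\Sigma_n^s$, and so $\Sigma_n^{-r}\le(\tau^{-r})\on$. By (\ref{eq.petz}) and (\ref{eq.sigma}),
\[
(\tr\rho\on T)^{1+r}\le(n^Ce^{-n\lambda})^r\,(\tr\rho^{1+r}\tau^{-r})^n=n^{Cr}e^{-nr(\lambda-\lambda_r)},
\]
which proves part 3.
\end{proof}

\subsection{Discussion}

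Apart from the case of equality, the indistinguishability region is $\{\rho:E(\rho\|\cS)\le\lambda\}$. As in \cite{BT}, the test is fixed by the false positive constraint, and an analyst who knew $\rho$ could not make the region smaller. The dominance proved here concerns this region. We do not claim that $T_n^*$ has the best false negative exponent outside it.

Theorem \ref{th.mean} also allows $E(\rho\|\cS)$ to be evaluated. The operator $\Sigma_n$ preserves the symmetric subspace of $\cM\on$, which contains $\Psi$. Hence $\tr\rho\on\ln\Sigma_n$ is obtained from the logarithm of one matrix of size $N_n$. For fixed $d$ and $c$, the size needed for accuracy $\delta$ is polynomial in $1/\delta$.

\section{Analysis of the Stein exponent}
\label{sec.exp}

We are now in a position to state the main result.

\begin{theorem}[Composite quantum Stein exponent]
\label{th.stein}
Let $\cS$ be uniformly positive and let $\cR$ be arbitrary. For every $\varepsilon\in(0,1)$,
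\begin{equation}
\lim_{n\to\infty}-\frac1n\ln\beta_n(\varepsilon)=\inf_{\rho\in\cR}\ \inf_{\tau\in\hull}\DD(\rho\|\tau).
\end{equation}
\end{theorem}

\begin{proof}
Call the right-hand side $E$. If $\lambda<E$, part 2 of Theorem \ref{th.dom} with a small fixed $r$ shows that $P_{fn}(T_n^*,\rho)\to0$ uniformly on $\cR$. By part 1, $\beta_n(\varepsilon)\le e^{-n\lambda}$ for large $n$.

If $\lambda>E$, some $\rho\in\cR$ has $E(\rho\|\cS)<\lambda$. By part 3, for large $n$ no test with $P_{fp}\le e^{-n\lambda}$ has $P_{fn}(T,\rho)\le\varepsilon$. Hence $\beta_n(\varepsilon)\ge e^{-n\lambda}$.
\end{proof}

\subsection{Comparison with the geometric mean bound}
\label{sec.comp}

We now show that weights of mass less than one cannot be dispensed with. Let $\sigma>0$ be a state, let $X$ be Hermitian with $\tr\sigma X=0$, and let $\sigma_\eta=\sigma^{1/2}(I+\eta X)\sigma^{1/2}$. For real $y$ put
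\[
x(y)=\tr\rho\,\sigma^{-iy/2}X\sigma^{iy/2},\qquad b(y)=\frac{\pi}{2(\cosh\pi y+1)} .
\]
The function $b$ is a probability density. We write $a_+$ for the positive part of $a$.

\begin{theorem}[Two nearby sources]
\label{th.near}
Let $\cS=\{\sigma,\sigma_\eta\}$. As $\eta\downarrow0$,
\begin{align}
E(\rho\|\cS)&=\DD(\rho\|\sigma)-\eta\int b(y)\,x(y)_+\,dy+o(\eta),\label{eq.near1}\\
E_{gm}&=\DD(\rho\|\sigma)-\eta\Big(\int b(y)\,x(y)\,dy\Big)_++o(\eta).\label{eq.near2}
\end{align}
If $x$ takes both signs, then $E(\rho\|\cS)<E_{gm}$ for all small $\eta>0$.
\end{theorem}

The proof is in Appendix \ref{app.near}. For a qubit example, take
\[
\sigma=\frac13\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\rho=\frac I2-\frac X4 .
\]
Then $x(y)=-\frac12\cos(\frac y2\ln2)$, which takes both signs. The rotations by $\sigma^{iy/2}$ also appear in the additivity criterion of \cite{BRT}. Equation (\ref{eq.near1}) measures the loss that they cause.

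\section{Arbitrary classes and arbitrarily varying sources}
\label{sec.var}

We now drop uniform positivity. For $0<\eta<1$ let $\cS^\eta=\{(1-\eta)\sigma+\eta I/d:\sigma\in\cS\}$.

\begin{corollary}
\label{c.sing}
For arbitrary nonempty sets of states $\cS$ and $\cR$,
\[
\lim_{\varepsilon\downarrow0}\liminf_{n\to\infty}-\frac1n\ln\beta_n(\varepsilon)=\lim_{\eta\downarrow0}\ \inf_{\rho\in\cR}E(\rho\|\cS^\eta)\in[0,\infty],
\]
and the same holds with $\limsup$ in place of $\liminf$.
\end{corollary}

\begin{proof}
Let $E_\eta=\inf_{\rho\in\cR}E(\rho\|\cS^\eta)$. By Theorem \ref{th.stein} this is the exponent against $\cS^\eta$, so $E_\eta\ge0$. Each $(1-\eta)\sigma$ is dominated by a member of $\cS^\eta$. Hence, for every $\varepsilon$, the lower limit in $n$ is at least $E_\eta+\ln(1-\eta)$, and therefore at least $\limsup_{\eta\downarrow0}E_\eta$.

Conversely, fix $\varepsilon<1/2$ and $0<\lambda<\limsup_n-\frac1n\ln\beta_n(\varepsilon)$. If that upper limit is zero there is nothing to prove. For arbitrarily large $k$ there is a test on $k$ copies with $P_{fn}\le\varepsilon$ on $\cR$ and $P_{fp}\le e^{-k\lambda}$. For all small $\eta$, its false positive probability on $\cS^\eta$ is at most $2e^{-k\lambda}$.

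Apply this test to $J$ blocks, and reject $H_0$ if at least $(1-2\varepsilon)J$ of them do. By Chebyshev's inequality, the false negative probability tends to zero uniformly on $\cR$ as $J\to\infty$. The false positive probability on $\cS^\eta$ is at most $4^Je^{-k\lambda(1-2\varepsilon)J}$. Theorem \ref{th.stein} gives
\[
\liminf_{\eta\downarrow0}E_\eta\ge(1-2\varepsilon)\lambda-\frac{\ln4}k .
\]
Let $k\to\infty$, let $\lambda$ increase to its bound, and let $\varepsilon\to0$.
\end{proof}

Corollary \ref{c.sing} covers quantum testing with training data, in the absence of an attacker. With $n$ test copies and $kn$ training copies, the hypothesis of a common unknown source is the class of all states $\sigma^{\otimes(1+k)}$.

Finally, suppose that under $H_0$ an adversary may choose a different state for each copy.

\begin{corollary}
Let $\cA$ be a finite set of positive definite states, and define $P_{fp}$ as a maximum over all products $\sigma_1\otimes\dots\otimes\sigma_n$ with $\sigma_i\in\cA$. For every $\varepsilon\in(0,1)$, the Stein exponent is $\inf_{\rho\in\cR}E(\rho\|\operatorname{conv}\cA)$.
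\end{corollary}

\begin{proof}
For $\sigma\in\operatorname{conv}\cA$, the state $\sigma\on$ is a mixture of such products, so the converse follows from Theorem \ref{th.stein}. For achievability we use Ahlswede's robustification \cite{Ahl}. Let $\bar\sigma=\frac1n\sum_i\sigma_i$. In the expansion of $\bar\sigma\on$, the permutations of $\sigma_1\otimes\dots\otimes\sigma_n$ have total weight at least $(n+1)^{-|\cA|}$. The test $T_n^*$ for $\operatorname{conv}\cA$ is permutation invariant, so its false positive probability is at most $(n+1)^{|\cA|}e^{-n\lambda}$.
\end{proof}

\section{Concluding remarks}
\label{sec.conc}

The classical formula for the exponent against a class of sources holds for quantum sources once the class is replaced by its hull. The converse comes from the maximum principle. Achievability comes from Poletsky's theorem, which shows that analytic discs are the only obstruction.

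Several questions remain. The hull is parametrized by functions on the circle, and we have not shown that the infimum is attained or that it reduces to a finite-dimensional program. For classes that are not uniformly positive we have treated only the limit $\varepsilon\to0$. We have not determined the Hoeffding and Chernoff exponents, for which both errors decay exponentially. It would also be interesting to know whether the method removes the regularization in distributed quantum testing at zero rate \cite{SHCB}.

\appendix

\subsection{Proof of part 2 of Lemma \ref{l.poly}}
\label{app.poly}

By (\ref{eq.range}) and $cI\le\sigma\le I$, we have $c\|z\|^2\le q(z)\le\|z\|^2$. Moreover $\sqrt q$ is a minimum of norms, each at most $c^{-1/2}\|\cdot\|$, so it is Lipschitz with constant $c^{-1/2}$. Hence, if $\|z\|\ge1/2$, $\|w-z\|\le1/n$ and $1\le p\le n$,
\begin{equation}
q(w)^p\le\Big(1+\frac2{cn}\Big)^{2p}q(z)^p\le e^{4/c}q(z)^p .
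\label{eq.lip}
\end{equation}

Let $\Omega$ be the ball of radius 3 about the origin of $\cM$, and let $1\le p\le n$ be an integer. Apply Fact \ref{f.ot} with $\varphi=pu$ and $a=\psi$. Since $u\le\ln q$ and $u(\psi)\ge0$, we obtain a holomorphic $H$ with $H(\psi)=1$ and $\int_\Omega|H|^2q^{-p}\le C_\Omega$. The submean inequality for $|H|^2$ on balls of radius $1/n$, together with (\ref{eq.lip}), gives
\[
|H(z)|^2\le Mq(z)^p\qquad\text{for }1/2\le\|z\|\le2,
\]
where $M=Cn^{2d^2}\ge1$ does not depend on $p$.

Put $\ell=\lceil\log_2(36M)\rceil$, so that $c^{-\ell}\le n^C$. If $n\le\ell$, the polynomial $f(z)=\ip\psi z^n$ satisfies $|f|^2\le c^{-\ell}q^n$, and we are done. Otherwise take $p=n-\ell$.

Let $H=\sum_{k\ge0}H_k$ be the expansion into homogeneous polynomials, where $H_k(z)=\int H(\zeta z)\zeta^{-k}dm(\zeta)$. We have $q(\zeta z)=|\zeta|^2q(z)$ for every scalar $\zeta$. Using the spheres of radius $2$ and $1/2$, we get
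\begin{equation}
|H_k(z)|^2\le M\,4^{-|k-p|}q(z)^p\qquad\text{for }\|z\|=1 .
\label{eq.hk}
\end{equation}
Since $\sum_kH_k(\psi)=1$ and $\sum_k2^{-|k-p|/2}<6$, some $k$ satisfies $|H_k(\psi)|^2\ge2^{-|k-p|}/36$. Comparing with (\ref{eq.hk}) at $z=\psi$ gives $2^{|k-p|}\le36M$, and hence $k\le p+\ell=n$. Define
\[
f(z)=\ip\psi z^{\,n-k}\,H_k(z)/H_k(\psi).
\]
This polynomial is homogeneous of degree $n$, and $f(\psi)=1$. On the unit sphere,
\[
|f|^2\le36Mq^p\le36Mc^{-\ell}q^n\le n^Cq^n .
\]
The inequality between the two ends extends to all of $\cM$ by homogeneity. \hfill$\square$

\subsection{Proof of Lemma \ref{l.conc}}
\label{app.conc}

Write $\Sigma=\Sigma_n$, $L=\ln\Sigma$ and $\kappa=\ln(1/c)$. Let $B_i$ be obtained from $\Sigma$ by replacing the $i$-th factor of each term by $I$. Then
\begin{equation}
cB_i\le\Sigma\le B_i,\qquad-\kappa I\le L-\ln B_i\le0 .
\label{eq.bi}
\end{equation}
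On the $i$-th factor of $\cM\on$, let $P_i$ be the projector onto $\psi$, and let $Q_i=I-P_i$. Put $\phi_r=\Sigma^{r/2}\Psi/\|\Sigma^{r/2}\Psi\|$.

We first show that $\phi_r$ is close to $\psi$ on each factor. Since $Q_i$ commutes with $B_i$,
\[
\Sigma^{1/2}Q_i\Sigma^{-1/2}=(\Sigma^{1/2}B_i^{-1/2})\,Q_i\,(B_i^{1/2}\Sigma^{-1/2}).
\]
By (\ref{eq.bi}), this operator and its adjoint have norm at most $c^{-1/2}$. The function $Z(w)=\Sigma^wQ_i\Sigma^{-w}$ is entire, and its norm depends only on $\operatorname{Re}w$. By the three lines theorem, $\|Z(w)\|\le c^{-1/2}$ for $|\operatorname{Re}w|\le1/2$. Schwarz's lemma on the disc $|w|\le1/2$ then gives $\|Z(w)-Q_i\|\le4c^{-1/2}|w|$ there. Now $Z(r/2)\phi_r=0$, because $Q_i\Psi=0$. Therefore
\begin{equation}
\|Q_i\phi_r\|\le2c^{-1/2}|r|\qquad\text{for }|r|\le1 .
\label{eq.close}
\end{equation}

Next we compare the means of $L$ in $\phi_r$ and in $\Psi$. Let $\cE_i$ be the map on operators that takes the expectation of the $i$-th factor in $\psi$ and puts the identity in its place. These maps are positive, unital and idempotent, and they commute. We have
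\[
L-\ip\Psi{L\Psi}I=\sum_{i=1}^n\Delta_i,\qquad\Delta_i=(\mathrm{id}-\cE_i)\,\cE_1\cdots\cE_{i-1}(L).
\]
Since $\cE_i$ fixes $\ln B_i$, we may replace $L$ by $L-\ln B_i$ in $\Delta_i$. By (\ref{eq.bi}), $\Delta_i$ is then the difference of two operators between $-\kappa I$ and $0$, so $\|\Delta_i\|\le\kappa$. Also $P_i\Delta_iP_i=P_i\,\cE_i(\Delta_i)=0$. It follows that $|\ip{\phi_r}{\Delta_i\phi_r}|\le2\kappa\|Q_i\phi_r\|$, and (\ref{eq.close}) gives
\[
\big|\ip{\phi_r}{L\phi_r}-\ip\Psi{L\Psi}\big|\le4\kappa c^{-1/2}n|r| .
\]
The derivative of $r\mapsto\ln\ip\Psi{\Sigma^r\Psi}$ is $\ip{\phi_r}{L\phi_r}$. Integrating from $0$ to $r$ proves the lemma, with $C=2\kappa c^{-1/2}$. \hfill$\square$

\subsection{Proof of Theorem \ref{th.near}}
\label{app.near}

For $A>0$ and Hermitian $V$, the derivative of the logarithm can be written as \cite{SBT}
\begin{equation}
\ln\big(A^{1/2}(I+\eta V+O(\eta^2))A^{1/2}\big)=\ln A+\eta\int b(y)A^{-iy/2}VA^{iy/2}dy+O(\eta^2).
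\label{eq.dlog}
\end{equation}
Indeed, in an eigenbasis of $A$ with eigenvalues $a_j$, the first order term on each side is $V_{jk}\,\theta/\sinh\theta$, where $\theta=\frac12\ln(a_j/a_k)$.

Since $\sigma\#_a\sigma_\eta=\sigma^{1/2}(I+\eta X)^a\sigma^{1/2}$, equation (\ref{eq.dlog}) gives
\[
\tr\rho\ln(\sigma\#_a\sigma_\eta)=\tr\rho\ln\sigma+a\eta\int b\,x+O(\eta^2),
\]
uniformly in $a\in[0,1]$. This proves (\ref{eq.near2}).

Let $\gamma_\eta$ be $\gamma(\rho)$ for the class $\{\sigma,\sigma_\eta\}$, and let $\Gamma_\eta=(\gamma_\eta-\tr\rho\ln\sigma)/\eta$. For (\ref{eq.near1}) we must show that $\Gamma_\eta\to\int b\,x_+$.

We start with the upper bound. Fix $k$, and let $X_k$ be the sum of the $k$ copies of $X$ acting on the single factors of $(\mathbb C^d)^{\otimes k}$. For a constant $K$ depending on $k$ and $X$, and for small $\eta$, the operator
\[
Y=(\sigma^{1/2})^{\otimes k}\big(I+\eta(X_k)_++K\eta^2I\big)(\sigma^{1/2})^{\otimes k}
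\]
dominates both $\sigma^{\otimes k}$ and $\sigma_\eta^{\otimes k}$. Put $\rho_y=\sigma^{iy/2}\rho\,\sigma^{-iy/2}$. Part 2 of Lemma \ref{l.hull} and (\ref{eq.dlog}) give
\[
\limsup_{\eta\downarrow0}\Gamma_\eta\le\frac1k\int b(y)\tr\rho_y^{\otimes k}(X_k)_+\,dy\le\int b\,x_++\frac{\|X\|}{\sqrt k}.
\]
The last step holds because, under $\rho_y^{\otimes k}$, the observable $X_k$ is a sum of $k$ independent variables with mean $x(y)$ and variance at most $\|X\|^2$. Let $k\to\infty$.

We turn to the lower bound. Fix $s\in(0,1/2]$. Let $\chi$ map the disc conformally onto the strip $0<\operatorname{Re}w<1$, with $\chi(0)=s$. The arc on which $\chi=1+iy$ has measure $s$. By the Poisson formula for the strip, $m$ is given on this arc by $b_s(y)\,dy$, where
\[
b_s(y)=\frac{\sin\pi s}{2(\cosh\pi y+\cos\pi s)} .
\]
On this arc put $W=\sigma_\eta$ where $x(y)>0$, and $W=\sigma$ where $x(y)\le0$. On the other arc put $W=I$. This is a weight of mass $s$.

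Let $F_0=\sigma^{\chi/2}$. On the circle $W=F_0(I+\eta V)F_0^*$, where $V=\sigma^{-iy/2}X\sigma^{iy/2}$ on the part of the first arc with $x(y)>0$, and $V=0$ elsewhere. Apply part 1 of Lemma \ref{l.hull} to $g=F_0z$ for each $z\in\cM$, followed by Jensen's inequality. This gives
\[
\sigma^{s/2}G(W)^{-1}\sigma^{s/2}\le\int(I+\eta V)^{-1}dm,
\]
and therefore
\[
G(W)\ge\sigma^{s/2}\Big(I+\eta\int V\,dm+O(\eta^2)\Big)\sigma^{s/2}.
\]
Since $\gamma_\eta\ge s^{-1}\tr\rho\ln G(W)$, equation (\ref{eq.dlog}) with $A=\sigma^s$ yields
\[
\liminf_{\eta\downarrow0}\Gamma_\eta\ge\int_{x(y)>0}\frac{b_s(y)}s\int b(y')\,x(y+sy')\,dy'\,dy .
\]
The function $x$ is bounded and continuous. Also $b_s(y)/s\le\pi/(2\cosh\pi y)$, and $b_s/s\to b$ as $s\to0$. By dominated convergence the right-hand side tends to $\int b\,x_+$, which proves (\ref{eq.near1}).

Finally, if the continuous function $x$ takes both signs, then $\int b\,x_+>(\int b\,x)_+$ because $b>0$. This gives the strict inequality. \hfill$\square$

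\end{document}
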